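\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,float}
\usepackage[authoryear,round]{natbib}
\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\eps}{\varepsilon}

\title{Deterministic Streaming Algorithms for Submodular Maximization over Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Monotone submodular maximization over a matroid is a basic model for selecting from data that is too large to store. With one pass and memory nearly linear in the rank $r$, randomized algorithms achieve the ratio $0.3178$, and no algorithm achieves more than $0.31857$. The best deterministic polynomial-time guarantee has been $1/4$ since 2014. We show that randomness is not needed. We give a deterministic single-pass algorithm with ratio $0.3178$ for every matroid, which stores $O(r)$ elements and makes a constant number of value queries per element. Its core is an online algorithm with free disposal for the $m$-fold union of an arbitrary matroid, which beats $1/4$ for every $m\ge2$. The same method gives a deterministic ratio of $0.379$ with two passes, and approaches $1-1/e$ as the number of passes grows.
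\end{abstract}

\section{Introduction}

We study the maximization of a monotone submodular function $f$ over the independent sets of a matroid $\M$, when the elements arrive in adversarial order and only a few of them fit in memory. A typical application is summarization, where $f$ measures how much of a collection the summary covers and $\M$ imposes quotas on topics or sources.

\citet{ck15} gave a deterministic single-pass algorithm with ratio $1/4$. \citet{flnsz22} improved the ratio to
\[
\rho^*:=\max_{d>0}\frac{1-e^{-d}}{1+d}=0.31784\ldots,
\]
and \citet{hmm26} recently proved that no single-pass algorithm with $r\cdot\mathrm{polylog}(n)$ bits of memory exceeds $0.31857$. Here $r$ is the rank and $n$ is the length of the stream. The randomized problem is thus almost closed.

The algorithm of \citet{flnsz22} estimates the multilinear extension of $f$ by sampling, and evaluating it exactly takes exponential time. For deterministic polynomial-time algorithms, $1/4$ has remained the best guarantee, even for partition matroids with unit capacities. Deterministic guarantees matter in streams because they hold on every run, including runs in which later arrivals depend on the state of the algorithm. This leaves the question of whether beating $1/4$ requires randomness.

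\citet{sen23} showed that it does not when the constraint consists of large budgets. Their algorithm records the marginal gain of each accepted item as its weight. It compares each new item with a threshold that combines the sorted weights in its part, using exponentially increasing coefficients. We carry this threshold over to arbitrary matroids and use it to answer the question in general.

\subsection{Our Contributions and Techniques}

\begin{table}[t]
\caption{\label{tb:stream}Streaming algorithms for a matroid of rank $r$. Space counts stored elements.}
\medskip
\centering\small
\begin{tabular}{|l|c|c|c|c|}
\hline
\textbf{Reference} & \textbf{Passes} & \textbf{Deterministic} & \textbf{Approx.} & \textbf{Space}\\
\hline
\citet{ck15} & 1 & yes & $1/4$ & $O(r)$\\
\citet{flnsz22} & 1 & no & $0.3178$ & $O(r)$\\
\textbf{Theorem \ref{thm:stream}} & 1 & yes & $0.3178$ & $O(r)$\\
\hline
\citet{htw20} & $p$ & yes & $p/(2p+2)$ & $O(r)$\\
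\citet{hmm26} & $O(1/\eps)$ & no & $1-1/e-\eps$ & $O(r)$\\
\textbf{Theorem \ref{thm:stream}} & 2 & yes & $0.379$ & $O(r)$\\
\textbf{Theorem \ref{thm:stream}} & $O(1/\eps^2)$ & yes & $1-1/e-\eps$ & $O(r/\eps^3)$\\
\hline
\end{tabular}
\end{table}

Our main result is a deterministic single-pass algorithm with ratio $(1-\eps)\rho^*$ for every matroid and every fixed $\eps>0$ (Table \ref{tb:stream}). Together with the hardness result of \citet{hmm26}, it places the optimal deterministic ratio between $0.3178$ and $0.31857$. This is the same interval that is known for randomized algorithms. There are three steps.

First, a matroid has no parts whose weights could be sorted. We replace the $j$-th largest weight by the cost of inserting the new item into the $j$-fold union of the matroid. This gives a deterministic online algorithm with free disposal for the $m$-fold union of any matroid. Its ratio is at least $5/18$ for $m\ge2$ and tends to $\rho^*$ as $m$ grows (Theorem \ref{thm:online}). The best published guarantee for this class was $1/4$.

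Second, we run the online algorithm on colored copies of the elements. We value a set of copies by averaging $f$ over all sets of colors of a fixed size. This average has a constant number of terms, yet it bounds the optimum as well as the multilinear extension does.

Third, we merge the $m$ independent sets held at the end into one. The merging is deterministic, runs in linear space, and loses an arbitrarily small fraction of the value.

\subsection{Additional Related Work}

\paragraph{Streaming}
\citet{cgq15} extend the ratio $1/4$ to more general constraints and objectives. \citet{hkmy22} obtain $1/2-\eps$ for matroids with memory exponential in $r$. For a cardinality constraint, $1/2-\eps$ is possible deterministically with small memory \citep{bmkk14}.

\paragraph{Free disposal}
Thresholds with exponential coefficients go back to \citet{fkmmp09} for linear objectives. \citet{bfs15} introduced online submodular maximization with preemption. \citet{chjkt17} reach $\rho^*$ deterministically for uniform matroids of large rank, and with randomization for partition matroids. \citet{en22} and \citet{sen23} reach it deterministically for partition matroids with large capacities.

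\paragraph{Derandomization}
Offline, the ratio $1-1/e$ of \citet{ccpv11} was derandomized up to $\eps$ by \citet{bf24}. They later introduced an extension of $f$ that samples whole sets of elements, with a deterministic rounding procedure \citep{bf25}. These algorithms need repeated access to the input. It may be possible to run them in many passes, but we know of no published deterministic streaming guarantee above $1/2$ for matroids.

\section{Preliminaries}

\paragraph{Submodular functions}
For $f\colon2^V\to\mathbb{R}_+$ we write $f(e\mid X):=f(X+e)-f(X)$. The function is monotone and submodular if $f(e\mid X)\ge f(e\mid Y)\ge0$ for all $X\subseteq Y$ and $e\in V$. In that case, for all sets $O$ and $X$,
\begin{equation}\label{eq:sub}
f(O)\le f(X)+\sum_{o\in O}f(o\mid X).
\end{equation}

\paragraph{Matroid unions}
Let $\M$ be a matroid with rank function $\rk$. We assume that it has no loops, since loops can be dropped on arrival. We use the matroid union theorem \citep[Chapter 42]{schrijver03}. It states that the sets that can be partitioned into $j$ independent sets form a matroid $\M^j$, whose rank function is
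\begin{equation}\label{eq:union}
\rk_j(Z)=\min_{Y\subseteq Z}\big(|Z\setminus Y|+j\cdot\rk(Y)\big).
\end{equation}
We write $\spn_j$ for the span in $\M^j$ and set $\rk_0:=0$. Edmonds's partition algorithm tests whether $Z$ is independent in $\M^j$ and finds the partition, using polynomially many independence queries to $\M$. It only needs to store the current partition and a search tree, so it runs in $O(|Z|)$ words.

\paragraph{Problem definition}
We are given a monotone submodular function $f$ and a matroid $\M$ of rank $r$ on a ground set $V$ of size $n$. We let $\OPT$ be the largest value of an independent set. A \emph{streaming} algorithm reads $V$ in adversarial order, in one or more passes, and then outputs an independent set. As in \citet{flnsz22}, it may query the value and the independence of any set of elements that it currently stores. An \emph{online} algorithm with free disposal must hold a feasible set at all times. It may add only the arriving item, and it may remove any item permanently.

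\paragraph{Examples of matroid unions}
The edge sets of arboricity at most $m$ form the $m$-fold union of a graphic matroid. The sets of jobs that can be assigned to compatible servers of capacity $m$ form the $m$-fold union of a transversal matroid. A budget of $m$ items is the $m$-fold union of a matroid of rank one.

\paragraph{Outline}
Section \ref{sec:main} presents the algorithms and sketches their analysis. Appendix \ref{sec:app} contains complete proofs.

\section{Submodular Maximization over Matroids}\label{sec:main}

\subsection{Unions of a Matroid}

\begin{algorithm}
\textbf{Parameters}: an integer $m\ge1$, and reals $d>0$ and $\lambda\in(0,1]$

\textbf{Input}: monotone submodular function $h$, matroid $\M$

$S\gets\emptyset$

\textbf{for} each arriving item $u$:

\quad $w_u\gets h(u\mid S)$

\quad $\beta_u\gets\sum_{j=1}^m g(j)\,\tau_j(u,S)$

\quad \textbf{if} $w_u>\beta_u$:

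\quad\quad $S\gets S+u$

\quad\quad \textbf{if} $S$ is dependent in $\M^m$: remove an item of least weight from its unique circuit

\textbf{return} $S$
\caption{\label{alg:online}Online maximization over the union $\M^m$.}
\end{algorithm}

Algorithm \ref{alg:online} maintains a set $S$ that is independent in $\M^m$. We call its objective $h$, because we will later apply it to a function other than $f$. Each item receives a weight on arrival, and this weight never changes. For a set $Z$ of weighted items, let $Z_{\ge\theta}:=\{z\in Z:w_z\ge\theta\}$. The \emph{$j$-th exchange cost} of an item $u$ is
\[
\tau_j(u,Z):=\sup\{\theta>0:u\in\spn_j(Z_{\ge\theta})\},
\]
where the supremum of the empty set is $0$. The threshold $\beta_u$ combines these costs with the coefficients
\[
g(j):=\frac cm\Big(1+\frac dm\Big)^{j-1}\qquad\text{for}\qquad c:=\frac{\lambda+d}{(1+d/m)^m-1}.
\]

\paragraph{Intuition}
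If $\M$ has rank one, then $\tau_j(u,S)$ is the $j$-th largest weight in $S$. For $\lambda=1$, Algorithm \ref{alg:online} is then the algorithm of \citet{sen23} for a single budget $m$. In a general matroid, $\tau_j(u,S)$ is the weight that must be given up to fit $u$ into the heaviest subset of $S$ that splits into $j$ independent sets. The coefficients sum to $1+\lambda/d$, and the excess over $1$ pays for items that are accepted and later removed. The parameter $\lambda$ is $1$ except in the multi-pass algorithm.

\begin{thm}\label{thm:online}
For every matroid $\M$ and every $m\ge1$, Algorithm \ref{alg:online} with $\lambda=1$ is a deterministic online algorithm for the constraint $\M^m$ with competitive ratio
\[
\frac{1-(1+d/m)^{-m}}{1+d}.
\]
For $d=1$ and $m\ge2$, this is at least $5/18$. For the root $d\approx1.1462$ of $e^d=d+2$, it is at least $(1-1/m)\rho^*$. The algorithm computes one marginal gain per item, and makes $\poly(mr)$ independence queries to $\M$ per item.
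\end{thm}

\paragraph{Analysis}
Let $T$ be the set of all items that were ever accepted. Both of our theorems follow from one inequality.

\begin{lem}\label{lem:core}
Let $Q:=(\lambda+d)/(1-(1+d/m)^{-m})$. At the end of Algorithm \ref{alg:online}, every set $O$ that is independent in $\M$ satisfies
\[
\lambda\big(h(T)-h(\emptyset)\big)+m\sum_{o\in O}h(o\mid T)\le Q\big(h(S)-h(\emptyset)\big).
\]
\end{lem}

To prove it, we track the largest weight $P_j$ of a subset of $S$ that is independent in $\M^j$. The primal potential is $P_m$, which is a lower bound on $h(S)-h(\emptyset)$. The dual potential is
\[
D:=\sum_{j=1}^m g(j)\,(P_j-P_{j-1}).
\]
An independent set $O$ could serve as the last of $j$ independent sets. This forces its $j$-th exchange costs to sum to at most $P_j-P_{j-1}$, so its thresholds sum to at most $D$ (Lemma \ref{lem:dual}). Accepting $u$ raises each $P_j$ by at least $w_u-\tau_j(u,S)$. Because $g$ is exponential, the exchange costs in the change of the potentials add up to a multiple of $\beta_u$, which is less than $w_u$. This yields $\lambda\, w(T)+mD\le QP_m$ (Lemma \ref{lem:potential}).

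\paragraph{Comparison to previous work}
The coefficients and the step-by-step comparison of the two potentials come from \citet{sen23}. Their proof follows the new item through a sorted list, whereas ours uses only the rank functions of the unions. For linear objectives, \citet{hjpsz24} extend the thresholds of \citet{fkmmp09} to polymatroids through water levels, which are closely related to our exchange costs. \citet{flnsz22} instead keep one independent set for each geometric weight class.

\subsection{General Matroids}

\begin{algorithm}
\textbf{Parameters}: number of passes $p$, a power of two $N\ge p$, an integer $s\ge1$, and $d>0$

\textbf{Input}: monotone submodular function $f$, matroid $\M$

$m\gets\lfloor N/p\rfloor$,\quad $\lambda\gets m/N$,\quad $Z\gets\emptyset$

\textbf{for} each of the $p$ passes:

\quad start Algorithm \ref{alg:online} on the matroid $\widehat\M$ with the objective $h(X):=G_N(Z\cup X)$

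\quad \textbf{for} each arriving element $e$ and each color $q\in[Ns]$:

\quad\quad give a new copy of $e$ with color $q$ to Algorithm \ref{alg:online}

\quad $Z\gets Z\cup S$, where $S$ is the output of Algorithm \ref{alg:online}

partition $Z$ into $N$ independent sets of $\widehat\M$, some of which may be empty

apply Algorithm \ref{alg:halve} repeatedly until one set remains

\textbf{return} the elements that have a copy in this set
\caption{\label{alg:stream}Deterministic streaming maximization over a matroid.}
\end{algorithm}

We now solve the problem for $\M$ itself. A \emph{copy} is an item labeled with an element of $V$ and a color. A set of copies is independent in the matroid $\widehat\M$ if its elements are distinct and form an independent set of $\M$. Thus $\widehat\M$ arises from $\M$ by adding parallel elements, and it has rank $r$.

For a set $Z$ of copies and a set $J$ of colors, let $Z[J]\subseteq V$ be the set of elements that have a copy in $Z$ with a color in $J$. For copies with colors in $[Ns]:=\{1,\dots,Ns\}$, we define
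\[
G_N(Z):=\E\,f(Z[J]),\qquad J\text{ uniform among the subsets of $[Ns]$ of size $s$}.
\]
The expectation is only notation. It has $\binom{Ns}{s}$ terms, and we compute it exactly. Algorithm \ref{alg:stream} maximizes $G_N$ over unions of independent sets, and then rounds the result with Algorithm \ref{alg:halve} from the appendix.

\paragraph{Intuition}
Each copy is present in the sample with probability $1/N$, so $Z$ plays the role of a fractional solution. Copies with the same color are perfectly correlated, and an element might be redundant given the other elements of one color. However, we offer every element in every color. Since $J$ has a fixed size, the gain of an element averaged over the colors is exactly what independent sampling of that element would give.

For $p\ge1$, let $d_p$ be the positive root of $e^d=1+d+1/p$, and let
\[
\rho_p:=\frac{1-e^{-d_p}}{1+p\,d_p},\qquad \alpha_p:=1-(1-\rho_p)^p.
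\]

\begin{thm}\label{thm:stream}
For every $p\ge1$ and $\eps\in(0,1)$, there are parameters for which Algorithm \ref{alg:stream} makes $p$ passes and deterministically returns an independent set of value at least $(1-\eps)\alpha_p\OPT$. We have
\[
\alpha_1=\rho^*>0.3178,\qquad\alpha_2>0.379,\qquad\alpha_3>0.412,\qquad\alpha_p\ge\Big(1-\frac1e\Big)\Big(1-\sqrt{2/p}\Big).
\]
The algorithm stores $O(pr/\eps)$ elements and numbers, and $\poly(p/\eps)$ further bits. In each pass it makes $2^{\poly(p/\eps)}$ value queries and $\poly(pr/\eps)$ independence queries per element. The rounding makes $2^{\poly(p/\eps)}r$ value queries and $\poly(pr/\eps)$ independence queries.
\end{thm}

\paragraph{Analysis}
Consider one pass, so that $m=N$. We apply Lemma \ref{lem:core} to the best copy of each element of an optimal solution. Averaging over the colors and using \eqref{eq:sub} gives $\OPT\le Q\cdot G_N(S)$ (Lemma \ref{lem:pass}). Applying Theorem \ref{thm:online} as a black box would not suffice, since it compares $S$ only with the maximum of $G_N$, which can be smaller than $\OPT$.

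To round, we merge the independent sets in pairs. Each exchange step removes at most two copies and keeps one of them with twice the sampling probability. Removal is cheap when colors are sampled independently, and insertion is profitable when the sample has a fixed size. We therefore use independent sampling for the old colors and a fixed-size sample for a new palette of half the size. No step then loses value. The only loss comes from switching to independent sampling at the start of a round, and it is at most a $1/(2\sqrt s)$ fraction (Lemmas \ref{lem:convert} and \ref{lem:halve}).

\paragraph{Comparison to previous work}
The idea of replacing the multilinear extension by an average over constantly many classes of elements is due to \citet{bf24,bf25}. Our exchange steps are those of swap rounding \citep{cvz10}, with recoloring in place of coin flips. Adding a $1/p$ fraction of a solution in each pass follows continuous greedy \citep{ccpv11} and its streaming version \citep{flnsz22}.

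\section*{Conclusion}

Deterministic single-pass algorithms match the best known randomized ratio for monotone submodular maximization over a matroid, and they come within $0.00073$ of the limit for all semi-streaming algorithms. \textbf{Limitations:} The number of value queries per element is exponential in $\poly(1/\eps)$, so Theorem \ref{thm:stream} is a theoretical result, and we ran no experiments. We treat only monotone objectives. To reach $1-1/e-\eps$ we use $O(1/\eps^2)$ passes, whereas $O(1/\eps)$ passes suffice with randomization.

\appendix
\section{Omitted Algorithms and Analyses}\label{sec:app}

\subsection{Notation}

We number the items given to Algorithm \ref{alg:online} by $1,2,\dots$ in order of arrival. We write $S^{(u)}$ for the solution after item $u$, and $S$ for the final solution. The set of all accepted items is $T$, and $w(Z):=\sum_{z\in Z}w_z$. Accepted items have positive weight, because $\beta_u\ge0$. For $Z\subseteq T$ and $j\ge0$, we define
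\[
P_j(Z):=\int_0^\infty\rk_j(Z_{\ge\theta})\,d\theta.
\]
Then $P_0(Z)=0$. Also $P_m(S)=w(S)$, since $S$ is independent in $\M^m$. By the definition of the exchange cost, for every $\theta>0$,
\begin{equation}\label{eq:tau}
u\in\spn_j(Z_{\ge\theta})\iff\theta\le\tau_j(u,Z).
\end{equation}
We extend the formula for $g$ to $j=m+1$. The choice of $c$ gives
\begin{equation}\label{eq:g}
g(j+1)-g(j)=\frac dm\,g(j),\qquad d\sum_{j=1}^m g(j)=\lambda+d,\qquad m\,g(m+1)=Q.
\end{equation}

\subsection{Unions of a Matroid}

\subsubsection{Analysis}

We first show that removing an item destroys none of the information that the thresholds use. This rests on a standard property of matroid unions, which we prove for completeness.

\begin{lem}\label{lem:nested}
For every set $Z$ and every $j\ge1$, we have $\spn_{j+1}(Z)\subseteq\spn_j(Z)$.
\end{lem}

\begin{proof}
Let $e\notin Z$ satisfy $\rk_{j+1}(Z+e)=\rk_{j+1}(Z)$. For $Y\subseteq Z$, let $\varphi_i(Y):=|Z\setminus Y|+i\cdot\rk(Y)$. This function is submodular, and its minimum is $\rk_i(Z)$ by \eqref{eq:union}.

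Take a minimizer in \eqref{eq:union} for $\rk_{j+1}(Z+e)$. It contains $e$, since otherwise $\rk_{j+1}(Z+e)\ge\rk_{j+1}(Z)+1$. Write it as $Y+e$ with $Y\subseteq Z$. Then
\[
\rk_{j+1}(Z)=|Z\setminus Y|+(j+1)\rk(Y+e)\ge\varphi_{j+1}(Y)\ge\rk_{j+1}(Z).
\]
Hence $Y$ minimizes $\varphi_{j+1}$, and $\rk(Y+e)=\rk(Y)$. Let $W$ minimize $\varphi_j$. Since $\varphi_j=\varphi_{j+1}-\rk$,
\begin{align*}
\varphi_j(Y\cup W)-\varphi_j(W)&\le\varphi_j(Y)-\varphi_j(Y\cap W)\\
&=\big(\varphi_{j+1}(Y)-\varphi_{j+1}(Y\cap W)\big)-\big(\rk(Y)-\rk(Y\cap W)\big)\le0.
\end{align*}
The set $Y\cup W$ spans $e$ in $\M$. Using $(Y\cup W)+e$ in \eqref{eq:union} therefore gives $\rk_j(Z+e)\le\varphi_j(Y\cup W)\le\rk_j(Z)$.
\end{proof}

\begin{lem}\label{lem:disposal}
Let $1\le j\le m$.
\begin{enumerate}
\item For every item $o$, the cost $\tau_j(o,S^{(u)})$ is non-decreasing in $u$.
\item If $u$ is accepted, then $P_j(S^{(u)})-P_j(S^{(u-1)})\ge w_u-\tau_j(u,S^{(u-1)})$.
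\end{enumerate}
\end{lem}

\begin{proof}
A rejected item changes nothing, so let $u$ be accepted and let $S':=S^{(u-1)}+u$. We claim that
\begin{equation}\label{eq:span}
\spn_j\big(S^{(u)}_{\ge\theta}\big)=\spn_j\big(S'_{\ge\theta}\big)\qquad\text{for all }\theta>0.
\end{equation}
This is clear if no item is removed. Otherwise $S^{(u)}=S'-z$, where $z$ has the least weight in a circuit $C\subseteq S'$ of $\M^m$. For $\theta>w_z$, the sets $S^{(u)}_{\ge\theta}$ and $S'_{\ge\theta}$ are equal. For $\theta\le w_z$, the set $S^{(u)}_{\ge\theta}$ contains $C-z$. It thus spans $z$ in $\M^m$, and by Lemma \ref{lem:nested} also in $\M^j$. This proves \eqref{eq:span}.

By \eqref{eq:span}, the spans only grow over time, which gives the first part. Sets with equal spans have equal ranks, so $P_j(S^{(u)})=P_j(S')$. By \eqref{eq:tau}, the difference $\rk_j(S'_{\ge\theta})-\rk_j(S^{(u-1)}_{\ge\theta})$ is $1$ for $\tau_j(u,S^{(u-1)})<\theta\le w_u$, and it is $0$ otherwise. Integrating over $\theta$ gives the second part.
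\end{proof}

Next, we relate the objective to the weights.

\begin{lem}\label{lem:weights}
We have $h(S)-h(\emptyset)\ge P_m(S)$ and $h(T)-h(\emptyset)\le w(T)$. Every item $o\notin T$ satisfies $h(o\mid T)\le\beta_o$.
\end{lem}

\begin{proof}
Let $[u-1]$ be the set of items that arrive before $u$. Then $S\cap[u-1]\subseteq S^{(u-1)}\subseteq T\cap[u-1]$, and so
\[
h(u\mid S\cap[u-1])\ge w_u\ge h(u\mid T\cap[u-1]).
\]
Summing the left inequality over $u\in S$ gives the first claim, and summing the right one over $u\in T$ gives the second. An item $o\notin T$ was rejected, so $h(o\mid T)\le w_o\le\beta_o$.
\end{proof}

We now bound the thresholds of an independent set by $D:=\sum_{j=1}^m g(j)\big(P_j(S)-P_{j-1}(S)\big)$.

\begin{lem}\label{lem:dual}
If $O$ is independent in $\M$ and disjoint from $T$, then $\sum_{o\in O}\beta_o\le D$.
\end{lem}

\begin{proof}
Fix $j\in[m]$ and $\theta>0$, and let $O':=O\cap\spn_j(S_{\ge\theta})$. Take a largest subset of $S_{\ge\theta}$ that splits into $j-1$ independent sets. It is disjoint from $O'$, so adding $O'$ gives a set that splits into $j$ independent sets. Hence
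\[
\rk_{j-1}(S_{\ge\theta})+|O'|\le\rk_j(S_{\ge\theta}\cup O')=\rk_j(S_{\ge\theta}).
\]
Integrating over $\theta$ and using \eqref{eq:tau}, we obtain
\[
\sum_{o\in O}\tau_j(o,S)\le P_j(S)-P_{j-1}(S).
\]
By the first part of Lemma \ref{lem:disposal}, $\beta_o\le\sum_jg(j)\,\tau_j(o,S)$. Multiplying the last display by $g(j)$ and summing over $j$ completes the proof.
\end{proof}

It remains to compare the two potentials.

\begin{lem}\label{lem:potential}
We have $\lambda\,w(T)+mD\le Q\,P_m(S)$.
\end{lem}

\begin{proof}
Let $\Psi(Z):=d\sum_{j=1}^m g(j)P_j(Z)$. Summation by parts and \eqref{eq:g} give
\[
mD=m\,g(m+1)P_m(S)-m\sum_{j=1}^m\big(g(j+1)-g(j)\big)P_j(S)=Q\,P_m(S)-\Psi(S).
\]
It therefore suffices to show that $\Psi(S)\ge\lambda\,w(T)$. Initially $\Psi=0$, and rejected items leave it unchanged. If $u$ is accepted, then the second part of Lemma \ref{lem:disposal} and \eqref{eq:g} give
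\[
\Psi(S^{(u)})-\Psi(S^{(u-1)})\ge d\sum_{j=1}^m g(j)\big(w_u-\tau_j(u,S^{(u-1)})\big)=(\lambda+d)w_u-d\beta_u\ge\lambda w_u.\qedhere
\]
\end{proof}

\begin{proof}[Proof (Lemma \ref{lem:core})]
Items of $O\cap T$ have $h(o\mid T)=0$, and $O\setminus T$ is independent. By Lemmas \ref{lem:weights}, \ref{lem:dual} and \ref{lem:potential},
\[
\lambda\big(h(T)-h(\emptyset)\big)+m\sum_{o\in O}h(o\mid T)\le\lambda\,w(T)+mD\le Q\,P_m(S)\le Q\big(h(S)-h(\emptyset)\big).\qedhere
\]
\end{proof}

\subsubsection{Setting the Parameters}

\begin{lem}\label{lem:exp}
For $0<d\le6/5$ and $m\ge1$, we have $1-(1+d/m)^{-m}\ge(1-1/m)(1-e^{-d})$.
\end{lem}

\begin{proof}
We use $\ln(1+x)\ge x-x^2/2$ for $x\ge0$, and $e^y\le1+2y$ for $0\le y\le1$. These give
\[
(1+d/m)^{-m}\le e^{-d}e^{d^2/(2m)}\le e^{-d}+d^2e^{-d}/m.
\]
Since $d\le2$, we have $d^2\le d+d^2/2\le e^d-1$, and so $d^2e^{-d}\le1-e^{-d}$.
\end{proof}

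\begin{proof}[Proof (Theorem \ref{thm:online})]
The algorithm always holds an independent set of $\M^m$, and it only adds the arriving item. Write an optimal solution as $O_1\cup\dots\cup O_m$, where each $O_i$ is independent in $\M$. By \eqref{eq:sub} and Lemma \ref{lem:core} with $\lambda=1$,
\[
h(O_1\cup\dots\cup O_m)-h(\emptyset)\le h(T)-h(\emptyset)+m\max_i\sum_{o\in O_i}h(o\mid T)\le Q\big(h(S)-h(\emptyset)\big).
\]
Since $Q\ge1$ and $h(\emptyset)\ge0$, the ratio is at least $1/Q$.

For $d=1$ and $m\ge2$, we have $(1+1/m)^m\ge9/4$, so $1/Q\ge5/18$. The root of $e^d=d+2$ maximizes $(1-e^{-d})/(1+d)$, and for this $d$ Lemma \ref{lem:exp} gives $1/Q\ge(1-1/m)\rho^*$.

To compute $\tau_j(u,S)$, we sort $S$ by decreasing weight and find the shortest prefix that spans $u$ in $\M^j$. As $|S|\le mr$, the partition algorithm does this with $\poly(mr)$ independence queries in $O(mr)$ words. The circuit is found within the same bounds.
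\end{proof}

\subsection{General Matroids}

\subsubsection{Analysis}

For a fixed set $J$ of colors, adding a copy of $e$ with color $q$ to $Z$ increases $f(Z[J])$ by $\mathbf 1[q\in J]\cdot f(e\mid Z[J])$. This quantity is non-negative and non-increasing in $Z$. Hence $G_N$ is monotone and submodular, and so is the objective $h$ of each pass. Let $e^q$ denote a copy of $e$ with color $q$. Since $|J|=s$ always holds,
\begin{equation}\label{eq:average}
\frac1{Ns}\sum_{q\in[Ns]}G_N(e^q\mid Z)=\frac1N\,\E\,f(e\mid Z[J]).
\end{equation}

\begin{lem}\label{lem:pass}
Let
\[
\kappa:=\frac{1-(1+d/m)^{-m}}{1+dN/m}.
\]
If a pass of Algorithm \ref{alg:stream} starts with the set $Z$ and adds the set $S$, then
\[
G_N(Z\cup S)-G_N(Z)\ge\kappa\big(\OPT-G_N(Z)\big).
\]
\end{lem}

\begin{proof}
Let $O$ be an optimal solution, and let $T$ be the set of copies accepted in this pass. For each $o\in O$, let $\hat o$ be a copy of $o$ from this pass that maximizes $h(\hat o\mid T)$. These copies form an independent set of $\widehat\M$. We apply \eqref{eq:sub} with $X=(Z\cup T)[J]$, average over $J$, and use \eqref{eq:average}:
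\[
\OPT\le G_N(Z\cup T)+\sum_{o\in O}\E\,f\big(o\mid(Z\cup T)[J]\big)\le h(T)+N\sum_{o\in O}h(\hat o\mid T).
\]
Since $\lambda=m/N$, Lemma \ref{lem:core} gives
\[
\OPT-h(\emptyset)\le\frac Nm\Big(\lambda\big(h(T)-h(\emptyset)\big)+m\sum_{o\in O}h(\hat o\mid T)\Big)\le\frac{NQ}m\big(h(S)-h(\emptyset)\big).
\]
Finally, $NQ/m=1/\kappa$, $h(\emptyset)=G_N(Z)$, and $h(S)=G_N(Z\cup S)$.
\end{proof}

We turn to the rounding. In the next two lemmas, $N$ is any even number, and it denotes the current number of independent sets. We use two independent random sets of colors:
\begin{itemize}
\item $H$ contains each color of $[Ns]$ independently with probability $1/N$;
\item $J'$ is uniform among the subsets of $[Ns/2]$ of size $s$.
\end{itemize}
For a set $X$ of copies with colors in $[Ns]$ and a set $K$ of copies with colors in $[Ns/2]$, we define
\[
\Phi(X,K):=\E\,f\big(X[H]\cup K[J']\big).
\]
Algorithm \ref{alg:halve} moves copies from $X$ to $K$, and it computes $\Phi$ exactly by enumerating $H$ and $J'$. All independence tests refer to $\widehat\M$ and do not depend on colors.

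\begin{algorithm}
\textbf{Input}: disjoint independent sets $I_1,\dots,I_N$ of copies with colors in $[Ns]$

$X\gets I_1\cup\dots\cup I_N$,\quad $K\gets\emptyset$

\textbf{for} $i=1,\dots,N/2$:

\quad $A\gets I_{2i-1}$,\quad $B\gets I_{2i}$,\quad $K_i\gets\emptyset$

\quad \textbf{while} $A\cup B\ne\emptyset$:

\quad\quad \textbf{if} $A=\emptyset$: exchange the names of $A$ and $B$

\quad\quad let $a$ be the first copy in $A$

\quad\quad \textbf{if} $K_i\cup B+a$ is independent: $W\gets\{a\}$

\quad\quad \textbf{else}:

\quad\quad\quad find $b\in B$ such that $K_i\cup A-a+b$ and $K_i\cup B-b+a$ are independent

\quad\quad\quad $W\gets\{a,b\}$

\quad\quad remove $W$ from $A$, $B$ and $X$

\quad\quad choose $z\in W$ and a new color in $[Ns/2]$ for it that maximize $\Phi(X,K+z)$

\quad\quad add the recolored copy $z$ to $K_i$ and to $K$

\textbf{return} $K_1,\dots,K_{N/2}$
\caption{\label{alg:halve}Halving the number of independent sets.}
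\end{algorithm}

\begin{lem}\label{lem:convert}
Every set $Z$ of copies with colors in $[Ns]$ satisfies
\[
\Phi(Z,\emptyset)\ge\Big(1-\frac1{2\sqrt s}\Big)G_N(Z).
\]
\end{lem}

\begin{proof}
Let $\phi(i)$ be the average of $f(Z[J])$ over all $J\subseteq[Ns]$ of size $i$. The map $J\mapsto f(Z[J])$ is non-negative, monotone and submodular. The increment $\phi(i+1)-\phi(i)$ is the expected gain of the $(i+1)$-st color in a uniformly random order, so it is non-negative and non-increasing in $i$. Together with $\phi(0)\ge0$, this gives $\phi(i)\ge\min\{1,i/s\}\,\phi(s)$ for all $i$.

We have $\phi(s)=G_N(Z)$ and $\Phi(Z,\emptyset)=\E\,\phi(|H|)$. The size $|H|$ has mean $s$ and variance at most $s$. Therefore
\[
\E\min\Big\{1,\frac{|H|}s\Big\}=1-\frac{\E\big||H|-s\big|}{2s}\ge1-\frac1{2\sqrt s}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:halve}
Algorithm \ref{alg:halve} is well defined. It returns $N/2$ disjoint independent sets of copies with colors in $[Ns/2]$, and their union $K$ satisfies
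\[
G_{N/2}(K)\ge\Big(1-\frac1{2\sqrt s}\Big)G_N(I_1\cup\dots\cup I_N).
\]
\end{lem}

\begin{proof}
\emph{Feasibility.} We show that $K_i\cup A$ and $K_i\cup B$ remain independent. This holds initially. Suppose that $K_i\cup B+a$ is dependent, and let $C$ be its unique circuit. The set $C-a$ spans $a$, and $K_i\cup A-a$ does not. Hence some $b\in C-a$ lies outside the span of $K_i\cup A-a$. This copy is not in $K_i$, so it is in $B$, and both $K_i\cup A-a+b$ and $K_i\cup B-b+a$ are independent. Thus the required $b$ exists.

After a step, the new set $K_i\cup A$ is the old set $K_i\cup A$ or $K_i\cup A-a+b$. The new set $K_i\cup B$ is the old set $K_i\cup B$, $K_i\cup B+a$ or $K_i\cup B-b+a$. Each set that can occur is independent by the invariant or by the choice of $W$.

\emph{Value.} We show that no step decreases $\Phi(X,K)$. Let $X$ and $K$ be the sets before the step. Let $X':=X\setminus W$ and $R:=X'[H]\cup K[J']$. For $z\in W$, let $e_z$ be its element, let $q_z$ be its old color, and let $\mu_z:=\E\,f(e_z\mid R)$. By submodularity,
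\[
\Phi(X,K)-\Phi(X',K)\le\sum_{z\in W}\E\big[\mathbf 1[q_z\in H]\,f(e_z\mid R)\big].
\]
The colors in $H$ are independent of each other and of $J'$. Conditioning on $q_z\in H$ therefore has the same effect as adding $q_z$ to $H$. This only enlarges $R$, so it does not increase the marginal gain of $e_z$. Hence the term of $z$ is at most $\mu_z/N$. As $|W|\le2$,
\begin{equation}\label{eq:loss}
\Phi(X,K)-\Phi(X',K)\le\frac2N\max_{z\in W}\mu_z.
\end{equation}

Now take $z\in W$ with the largest $\mu_z$. Giving it the new color $q$ and adding it to $K$ increases $\Phi(X',K)$ by $\E[\mathbf 1[q\in J']\,f(e_z\mid R)]$. The set $J'$ always contains exactly $s$ of the $Ns/2$ colors. The average of this increase over $q$ is thus $(2/N)\mu_z$. The choice made by the algorithm is at least as good, so it makes up for the loss in \eqref{eq:loss}.

The value of $\Phi$ starts at $\Phi(I_1\cup\dots\cup I_N,\emptyset)$ and ends at $\Phi(\emptyset,K)=G_{N/2}(K)$. Lemma \ref{lem:convert} completes the proof.
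\end{proof}

\subsubsection{Setting the Parameters}

\begin{proof}[Proof (Theorem \ref{thm:stream})]
Let $N=2^L$ be the least power of two with $N\ge p\lceil4/\eps\rceil$. Let $s:=\lceil L^2/\eps^2\rceil$ and $d:=d_p$. Then $m=\lfloor N/p\rfloor\ge4/\eps$ and $N/m\le p(1+1/m)$. Also $d\le d_1<6/5$.

\emph{Approximation.} By Lemma \ref{lem:exp},
\[
\kappa\ge\frac{1-1/m}{1+1/m}\,\rho_p\ge\Big(1-\frac2m\Big)\rho_p\ge\Big(1-\frac\eps2\Big)\rho_p.
\]
By Lemma \ref{lem:pass}, each pass replaces $\OPT-G_N(Z)$ by at most $1-\kappa$ times this quantity, which is initially at most $\OPT$. The map $x\mapsto1-(1-x)^p$ is increasing and concave on $[0,1]$, and it vanishes at $0$. After the last pass, we therefore have
\[
G_N(Z)\ge\big(1-(1-\kappa)^p\big)\OPT\ge\Big(1-\frac\eps2\Big)\alpha_p\OPT.
\]

Each pass adds a union of $m$ independent sets, so $Z$ is a union of $pm\le N$ independent sets. After $L$ applications of Algorithm \ref{alg:halve}, one independent set $K$ remains. In the definition of $G_1$, the sample consists of all $s$ colors, so $G_1(K)$ is the value under $f$ of the returned set. By Lemma \ref{lem:halve},
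\[
G_1(K)\ge\Big(1-\frac L{2\sqrt s}\Big)G_N(Z)\ge\Big(1-\frac\eps2\Big)G_N(Z)\ge(1-\eps)\alpha_p\OPT.
\]
The bounds are continuous in $d$ and the last inequality has slack. We may thus replace $d_p$ by a sufficiently close rational number.

\emph{The constants.} The equation $e^{d_p}=1+d_p+1/p$ gives
\[
\rho_p=\frac{e^{-d_p}}p=\frac1{p(1+d_p)+1}.
\]
For $p=1$ it is the condition that defines the maximizer in $\rho^*$. Numerically, $d_1\approx1.14619$, $d_2\approx0.85768$ and $d_3\approx0.71895$. These give $\alpha_1\approx0.31784$, $\alpha_2\approx0.37917$ and $\alpha_3\approx0.41241$. In general $d_p^2/2\le1/p$, so $1\ge p\rho_p=e^{-d_p}\ge1-\sqrt{2/p}$. By the concavity of $x\mapsto1-e^{-x}$,
\[
\alpha_p\ge1-e^{-p\rho_p}\ge(1-1/e)\,p\rho_p\ge(1-1/e)\big(1-\sqrt{2/p}\big).
\]

\emph{Resources.} We have $N=O(p/\eps)$ and $Ns=\poly(p/\eps)$. The algorithm holds at most $Nr+1$ copies, each with a color and a weight, and the arriving element. The partition algorithm uses $O(Nr)$ words, and enumerating sets of colors uses $O(Ns)$ bits. All oracle queries involve only elements that are stored.

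In each pass, an element gives rise to $Ns$ copies. Each copy requires two evaluations of $G_N$, at no more than $2^{Ns}$ value queries each, and $\poly(Nr)$ independence queries.

The rounding makes at most $Nr+Nr/2+\dots\le2Nr$ steps, since each step removes a copy from $X$. A step uses $O(r)$ independence queries and at most $Ns$ evaluations of $\Phi$. Each evaluation uses at most $2^{2Ns}$ value queries. This gives the stated bounds.
\end{proof}

\end{document}
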